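\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newcommand{\ONE}{\mathbf{1}}
\newcommand{\Exp}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{On Parsimonious Explanations by a Change of Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Karloff, Korn, Makarychev, and Rabani on writing a matrix as a sum of few weighted rectangles. When the row sets and column sets of the rectangles must come from two given trees, they showed that a simple randomized algorithm uses, in expectation, at most twice the optimal number of rectangles.

We derive this from one observation. If a random child of each internal node of a tree is dropped, then the leaf set of any node is a signed sum of leaf sets of kept nodes, with at most two terms on average. Substituting these sums into an optimal solution proves the theorem.

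For linearly-ordered data, where they obtained the ratio $23/9+\varepsilon$, the same viewpoint and an elementary local search give a self-contained proof of the ratio $5/2$.
\end{abstract}

\section{Introduction}
This paper concerns the approximation guarantees of Karloff, Korn, Makarychev, and Rabani~\cite{KKMR} for two problems of summarizing a table. Imagine a utility recording changes in electricity use. The rows are meters, grouped into streets and districts, and the columns are days, grouped into months and years. A statement such as ``every meter in this district rose by 3 on every day of June'' adds a constant to a rectangle of the table. The utility wants to account for the whole table with as few such statements as it can.

In {\sc Tree$\times$Tree}, the groups of rows and the groups of columns are given by two rooted trees. The main theorem of \cite{KKMR} (Theorem~4 there) says that a certain randomized algorithm is a 2-approximation for this problem. Its proof normalizes an optimal solution, applies a triangle inequality along pairs of random paths, and reorders a double sum over siblings. This yields a factor of 4, which an appendix lowers to 2 by evaluating a telescoping sum of products of degrees.

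We prove the same bound for the same algorithm by a different route. The tree offers more column sets than are needed to span all rows, since every parent is the sum of its children. The algorithm's random choices can be read as discarding one child from each of these relations. A one-line induction shows that avoiding the discarded sets costs a factor of at most 2 in expectation. Once they are avoided, the total contribution of each remaining column set is forced, and the algorithm represents that contribution optimally. The complete argument is Lemma~\ref{lem:expand} and Theorem~\ref{thm:main}.

In the second problem, {\sc AllRects}, every interval of rows or columns is a group. Here the column sets to keep are the suffixes. We obtain the ratio $5/2$, which implies the other approximation theorem of \cite{KKMR} (Theorem~9 there, with ratio $23/9+\varepsilon$). The hardness results of \cite{KKMR} are a separate matter and are not treated here.

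\section{Related Work}
Both problems, the algorithm of Section~\ref{sec:tree}, and the reduction of {\sc AllRects} to one dimension are due to \cite{KKMR}. The one-dimensional tree problem was solved exactly by Agarwal et al.~\cite{ABGYKS}. Their algorithm matters only for running time, and the appendix gives a polynomial-time substitute.

Closely related is the work on tree alignment. In that language, the algorithm of \cite{KKMR} picks a random {\em lifted} labeling, in which each internal node copies the label of one child. Wang, Jiang, and Lawler~\cite{WJL} proved that in any metric some lifted labeling is within a factor of 2 of optimal, and Wang and Gusfield~\cite{WG} obtained this factor by averaging over a family of liftings. Like \cite{KKMR}, these analyses charge the cost to paths in an optimal solution and count how often each edge is charged. The quantity $N(v)$ below plays the role of that count. Our contribution is to realize it as the length of an algebraic expansion, which obeys a one-step recurrence and makes the charging unnecessary.

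For intervals in one dimension, the passage to zero-sum partitions and the removal of pairs come from Bansal, Coppersmith, and Schieber~\cite{BCS} and from \cite{KKMR}. Both papers then invoke the set-packing theorem of Hurkens and Schrijver~\cite{HS}. We use only the simplest move of that local search, and analyze it directly. Essentially the same partition problem is studied as the minimum common integer partition of two multisets. There Chen, Liu, Liu, and Jiang~\cite{CLLJ} reached the ratio $5/4$ by packing small sets, and Lin and Tong~\cite{LT} reached $6/5$. So in Section~\ref{sec:all} we claim a short proof, and no record ratio.

\section{Formal Definitions and Examples}
Let $A$ be a real $m\times n$ matrix with columns $C_1,\dots,C_n$. Some sets of rows and some sets of columns are {\em allowed}. In {\sc AllRects} these are the intervals. In {\sc Tree$\times$Tree} the rows are the leaves of a rooted tree $T_1$, the columns are the leaves of a rooted tree $T_2$, and a set is allowed if it consists of all leaves under one node.

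Write $\ONE_I$ for the indicator column vector of a row set $I$, and $\chi_J$ for the indicator row vector of a column set $J$. The rectangle $I\times J$ with weight $w\in\mathbb{R}$ is the matrix $w\ONE_I\chi_J$. A {\em solution} expresses $A$ as a sum of such terms with $I$ and $J$ allowed, and its {\em cost} is the number of terms. We denote a cheapest solution by $OPT_2(A)$ and its cost by $|OPT_2(A)|$. Likewise, for a column vector $V$, we denote by $OPT_1(V)$ a shortest expression of $V$ as a sum of terms $w\ONE_I$ with $I$ allowed. In particular $|OPT_1(0)|=0$.

\medskip\noindent{\bf Example.}
Let each tree be a root with three leaves. Then
$$
\left[\begin{smallmatrix}3&2&2\\1&0&0\\1&0&0\end{smallmatrix}\right]
=2\cdot\ONE_{\{1\}}\chi_{\{1,2,3\}}+\ONE_{\{1,2,3\}}\chi_{\{1\}}
$$
is a solution of cost 2. To avoid the column set $\{1\}$, substitute $\chi_{\{1\}}=\chi_{\{1,2,3\}}-\chi_{\{2\}}-\chi_{\{3\}}$. This gives a solution of cost 4. Avoiding $\{2\}$ or $\{3\}$ instead is free.

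\section{Approximation Algorithm for {\sc Tree$\times$Tree}}\label{sec:tree}
All nodes in this section belong to $T_2$. For a node $v$, let $S_v$ be the set of leaves under $v$, let $\chi_v=\chi_{S_v}$, and let $p(v)$ be the parent of $v$. A node counts as its own ancestor.

\begin{definition}\label{def:drop}
Each internal node, independently, {\em drops} one of its children, chosen uniformly at random. All other nodes, including the root, are {\em kept}. Let $l(u)$ be the leaf reached from $u$ by repeatedly moving to the dropped child.
\end{definition}

\begin{lemma}\label{lem:expand}
For each node $v$, the vector $\chi_v$ is a sum of $N(v)$ terms $\pm\chi_u$ with $u$ kept, where $\Exp[N(v)]\le 2$.
\end{lemma}
\begin{proof}
We work down from the root. If $v$ is kept, use the single term $\chi_v$. If $v$ is dropped, then its siblings are kept, and we substitute the expansion of $\chi_{p(v)}$ into
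$$\chi_v=\chi_{p(v)}-\sum_{s\text{ a sibling of }v}\chi_s .$$
Thus $N(root)=1$. Now let $p(v)$ have $d$ children. Then $v$ is dropped with probability $1/d$, independently of $N(p(v))$, which depends only on choices made strictly above $p(v)$. By induction,
$$\Exp[N(v)]=\frac{d-1}{d}\cdot 1+\frac1d\Big(\Exp[N(p(v))]+d-1\Big)\le\frac{(d-1)+2+(d-1)}{d}=2.\qedhere$$
\end{proof}

Here is the algorithm of \cite{KKMR}. Their randomly chosen child is our dropped child.

\medskip\hrule\medskip
\noindent\textbf{Algorithm for {\sc Tree$\times$Tree}}
\begin{enumerate}
\item Drop children as in Definition~\ref{def:drop}.
\item Set $D_{root}=C_{l(root)}$, and $D_u=C_{l(u)}-C_{l(p(u))}$ for every other node $u$.
\item For each node $u$ and each term $w\ONE_I$ of $OPT_1(D_u)$, output $I\times S_u$ with weight $w$.
\end{enumerate}
\hrule\medskip

\begin{theorem}\label{thm:main}
The algorithm always outputs a solution, and its expected cost is at most $2|OPT_2(A)|$.
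\end{theorem}
\begin{proof}
Fix an optimal solution, and in each of its terms $w\ONE_I\chi_v$ expand $\chi_v$ by Lemma~\ref{lem:expand}. This gives a solution that uses only kept nodes and has expected cost at most $2|OPT_2(A)|$. Suppose $k_u$ of its terms use the node $u$. Collecting them, we get
$$A=\sum_u W_u\chi_u,\qquad\text{where } |OPT_1(W_u)|\le k_u\text{ for all $u$, and $W_u=0$ for dropped $u$.}$$
Read off column $l(u)$ of this identity. The ancestors of $l(u)$ are the ancestors of $u$ together with some dropped nodes, so
$$C_{l(u)}=\sum_{v\text{ an ancestor of }u}W_v .$$
For the root this says $D_{root}=W_{root}$. For any other $u$, subtracting the same equation for $p(u)$ gives $D_u=W_u$. Hence the output sums to $\sum_u W_u\chi_u=A$. Its cost is $\sum_u|OPT_1(W_u)|\le\sum_u k_u$, whose expectation is at most $2|OPT_2(A)|$.
\end{proof}

\begin{remark}
The constant 2 is best possible for this algorithm. Let $A$ be the single row $(1,0,\dots,0)$ and let $T_2$ be a root with $n$ leaves. The optimum is 1. The algorithm pays $n$ if the first leaf is dropped and 1 otherwise, for an average of $2-1/n$.
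\end{remark}

As for running time, $D_u=0$ when $u$ is dropped, and $u\mapsto l(u)$ is a bijection from the kept nodes to the leaves. So the algorithm solves $n$ one-dimensional instances. The appendix shows how to solve these, and how to remove the randomness.

\section{Approximation Algorithm for {\sc AllRects}}\label{sec:all}
This section is independent of the previous one. The allowed sets are now the intervals.

\subsection{The 1-Dimensional Problem}
Given $V=(v_1,\dots,v_m)$, put $v_0=v_{m+1}=0$ and $\Delta_k=v_{k+1}-v_k$ for the {\em items} $k=0,\dots,m$. These differences determine $V$ and add up to 0. Call a nonempty set $S$ of items {\em zero-sum} if $\sum_{k\in S}\Delta_k=0$.

The interval $\{i+1,\dots,j\}$ with weight $w$ contributes $w$ to $\Delta_i$, $-w$ to $\Delta_j$, and nothing to the other differences. Regard it as an edge joining $i$ and $j$. In the graph of a solution, each component $S$ is zero-sum and has at least $|S|-1$ edges. Conversely, take a partition of the items into zero-sum parts. In each part, join the least item to every other item $j$ with weight $-\Delta_j$. This produces all the right differences. Therefore, as in \cite{BCS,KKMR}, the task is to find a partition into zero-sum parts that minimizes the cost $\sum_S(|S|-1)$, or equivalently has the most parts.

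\medskip\hrule\medskip
\noindent\textbf{Algorithm for the 1-Dimensional Problem}
\begin{enumerate}
\item While there is a zero-sum set of at most two items, make a smallest one a part and remove its items.
\item Select disjoint zero-sum triples. For as long as possible, enlarge the selection by adding one triple or by exchanging one triple for two.
\item Greedily select zero-sum quadruples, disjoint from everything selected so far, until none remains.
\item Make each selected set a part. The leftover items, if any, form one last part.
\end{enumerate}
\hrule\medskip

Every move in Step 2 increases the number of triples, so the algorithm takes polynomial time.

\begin{lemma}\label{lem:1d}
The partition found has cost at most $\frac54|OPT_1(V)|$.
\end{lemma}
\begin{proof}
Each set $Z$ removed in Step 1 is a part of some optimal partition of the items then present. Indeed, take any optimal partition and let $U$ be the union of the one or two parts meeting $Z$. Replace these parts by $Z$ and, if it is nonempty, $U\setminus Z$. If there were two parts, then $|Z|=2$ and no singleton is zero-sum, so $U\setminus Z$ is nonempty. Thus the number of parts does not fall.

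It therefore suffices to prove the bound for the $t$ items that survive Step 1. Fix an optimal partition $P$ of them. All its parts have size at least 3. Say it has $p_3$ triples and $p_4$ quadruples, and say the algorithm selects $M$ sets. We claim that
$$2p_3+p_4\le 4M.$$
Give each selected set four tokens: one on each item, and a spare if the set is a triple. By Step 3, each quadruple of $P$ contains an item with a token, and it takes that token. By Step 2, each triple of $P$ has an item in a selected triple. If it has at least two such items, it takes two of their tokens. If it has exactly one, it takes that item's token and the spare of that selected triple. No item's token is taken twice, since the parts of $P$ are disjoint. No spare is taken twice, since Step 2 could then have exchanged its owner for the two takers. This proves the claim.

The algorithm's cost is at most $t-M\le t-p_3/2-p_4/4$. To the last expression, a triple of $P$ contributes $5/2$, a quadruple contributes $15/4$, and a part $S$ with $|S|\ge5$ contributes $|S|$. In every case the contribution is at most $\frac54(|S|-1)$.
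\end{proof}

\subsection{The 2-Dimensional Case}
We keep only the column sets $\{j,\dots,n\}$. With $C_0=0$ and $D_j=C_j-C_{j-1}$, we have
$$A=\sum_{j=1}^n D_j\,\chi_{\{j,\dots,n\}}.$$
The algorithm represents each $D_j$ using Lemma~\ref{lem:1d}, and turns each resulting term $w\ONE_I$ into the rectangle $I\times\{j,\dots,n\}$ with weight $w$.

\begin{theorem}
This is a deterministic polynomial-time $5/2$-approximation algorithm for {\sc AllRects}.
\end{theorem}
\begin{proof}
The output sums to $A$ by the identity above. A rectangle $I\times\{a,\dots,b\}$ of weight $w$ in an optimal solution contributes $w\ONE_I$ to $D_a$, contributes $-w\ONE_I$ to $D_{b+1}$ if $b<n$, and affects no other $D_j$. Hence $\sum_j|OPT_1(D_j)|\le 2|OPT_2(A)|$. By Lemma~\ref{lem:1d}, the output costs at most $5/4$ times the left-hand side.
\end{proof}

\appendix
\section{Two Dynamic Programs for Trees}
Neither of these standard routines is needed for the bound in Theorem~\ref{thm:main}.

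\medskip\noindent{\bf Computing $OPT_1(V)$.}
Given weights on the nodes of $T_1$, label each node with the total weight of its ancestors, and imagine a label 0 above the root. A solution for $V=(v_i)$ is then a labeling in which leaf $i$ has label $v_i$. Its cost is the number of nodes labeled differently from their parents. Resetting to 0 all labels outside $\Lambda=\{0,v_1,\dots,v_m\}$ does not increase the cost, so labels in $\Lambda$ suffice.

This is the classical parsimony problem~\cite{Sankoff}. Let $G(u,\lambda)$ be the least cost strictly below $u$ when $u$ has label $\lambda$. At leaf $i$ it is 0 if $\lambda=v_i$ and $\infty$ otherwise. At an internal node,
$$G(u,\lambda)=\sum_{s\text{ a child of }u}\ \min_{\mu\in\Lambda}\big(G(s,\mu)+[\mu\ne\lambda]\big),$$
where a bracket is 1 if its condition holds and 0 otherwise. The optimum is $\min_{\lambda}\big(G(root,\lambda)+[\lambda\ne0]\big)$.

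\medskip\noindent{\bf Derandomization.}
As noted in \cite{KKMR}, dynamic programming can replace the random choices. The recurrence is the one for best lifted labelings~\cite{WJL}. For a node $u$ of $T_2$ and $x\in S_u$, let $F(u,x)$ be the least cost the algorithm can incur at nodes strictly below $u$, subject to $l(u)=x$. Then $F(x,x)=0$, and if $u'$ is the child of $u$ with $x\in S_{u'}$,
$$F(u,x)=F(u',x)+\sum_{s\text{ a sibling of }u'}\ \min_{y\in S_s}\big(F(s,y)+|OPT_1(C_y-C_x)|\big).$$
The best outcome of Step 1 has cost $\min_x\big(F(root,x)+|OPT_1(C_x)|\big)$. This is no more than the expected cost, and so at most $2|OPT_2(A)|$.

\end{document}
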